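\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[A weighted fourth order equation]{Universal estimates and nonexistence for a weighted fourth order elliptic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A universal pointwise bound near the origin is proved for local nonnegative solutions of $\Delta(|x|^\alpha\Delta u)=|x|^lu^p$, for every $p>1$ below the weighted critical exponent $p_s$. It contains the Liouville theorem in the full range. We also answer negatively the question of Guo, Wan and Wang whether the Navier problem has a positive solution in every domain when $p<p_s$. If $p>9$ and $l$ is large, there is none in a generic domain, and we determine the ellipsoids in which there is one.
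\end{abstract}

\maketitle

\section{Introduction}

This paper concerns nonnegative solutions of
$$\Delta(|x|^\alpha\Delta u)=|x|^lu^p \leqno(P)$$
in $\R^N$ or in a ball $B_R=\{|x|<R\}$, and positive solutions of the Navier problem
$$\left\{\begin{array}{ll}\Delta(|x|^\alpha\Delta u)=|x|^lu^p\;\;&\mbox{in $\Omega$},\\ u=\Delta u=0&\mbox{on $\partial\Omega$}.\end{array}\right.\leqno(Q)$$
Here $N\ge5$, $p>1$, and $\Omega$ is a bounded smooth domain containing $0$. Solutions are of class $C^4$ and satisfy the equation away from the origin. As in \cite{GWW}, a positive solution of (Q) is also required to have $u$ and $v:=-|x|^\alpha\Delta u$ continuous on $\overline\Omega$, with $u>0$ in $\Omega$.

We keep the assumptions and notation of \cite{GWW}:
\begin{equation}\label{1.1}
4<N':=N+\alpha<2N,\qquad \tau:=l-\alpha>-4,\qquad p_s:=\frac{N'+4+2\tau}{N'-4}.
\end{equation}

Guo, Wan and Wang \cite[Theorem 1.1]{GWW} proved that (P) has no nontrivial nonnegative entire solution with $u,v$ continuous if $1<p<\min\{\frac{N+4}{N-4},p_s\}$. Their Open problem 1 asks for the range $1<p<p_s$. The case $\alpha=l=0$ is due to Lin \cite{Lin}; for $\alpha=0$ see Dai and Qin \cite{DQ}. A recent preprint of OpenAI \cite{OA} proves the H\'enon--Lane--Emden conjecture. Together with the positivity of $v$ (see \cite[Lemma 4.3]{GWW}), it answers Open problem 1.

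The Liouville theorem of \cite{GWW} comes from a stronger, local statement, namely a pointwise bound that does not depend on the solution. Such bounds are usually deduced from Liouville theorems by blowing up \cite{PQS}. This is impossible for $\frac{N+4}{N-4}\le p<p_s$, even with \cite{OA} at hand, because a blow-up away from the origin leads to $\Delta^2U=U^p$, which has positive solutions. The same obstacle is discussed in \cite{GWY}, where the method of \cite{OA} gives local integral bounds for a second order equation. Our first result is the pointwise bound in the whole range.

\begin{thm}\label{t1}
Assume that $N\ge5$, \eqref{1.1} holds and $1<p<p_s$. There are $C,\delta>0$ and $\rho\in(0,1)$, depending only on $N,\alpha,l,p$, such that every nonnegative solution $u$ of (P) in $B_R\setminus\{0\}$ has the following properties.

(i) If $u(x)=o(|x|^{-\frac{N'-4}{2}})$ as $x\to0$, then
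$$u(x)\le C|x|^{-\frac{4+\tau}{p-1}}\big(|x|/R\big)^\delta\quad\mbox{for }0<|x|<\rho R.$$

(ii) If $u$ is bounded near $0$, then
$$u(x)\le CR^{-\frac{4+\tau}{p-1}}\quad\mbox{for }0<|x|<\rho R.$$
\end{thm}

Note that there is no boundary condition, and no assumption on the sign or the continuity of $v$. Letting $R\to\infty$ gives a proof of the Liouville theorem that is independent of \cite{OA} and allows unbounded solutions.

\begin{cor}\label{c1}
Assume that $N\ge5$, \eqref{1.1} holds and $1<p<p_s$. If $u\ge0$ solves (P) in $\R^N\setminus\{0\}$ and $u(x)=o(|x|^{-\frac{N'-4}{2}})$ as $x\to0$, then $u\equiv0$.
\end{cor}

\begin{rem}\label{r1}
(a) The range of $p$ is optimal when $\alpha<2$ and $l>-2$. Indeed, positive radial entire solutions then exist for all $p\ge p_s$ by \cite[Theorem 1.4]{BG}.

(b) Some condition at $0$ is needed for any universal bound. Let $N\ge6$, $\alpha=0$, $l=\frac8{N-5}$ and $p=\frac{N+3}{N-5}<p_s$. On functions homogeneous of degree $-\frac{N-3}2$, $\Delta^2$ acts as the Paneitz operator of $S^{N-1}$. Hence, for a suitable $c=c(N)$,
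$$u_\lambda(x)=c|x|^{-\frac{N-3}2}\Big(\cosh\lambda-\frac{x_N}{|x|}\sinh\lambda\Big)^{-\frac{N-5}2}$$
solves (P) in $\R^N\setminus\{0\}$, and $u_\lambda\to\infty$ on a whole ray as $\lambda\to\infty$. For the second order version of this example see \cite{BV}.
\end{rem}

We turn to (Q). Solutions are obtained in \cite{GWW} for $p<\min\{\frac{N+4}{N-4},p_s\}$ in general domains, and for $p<p_s$ in balls centred at $0$. Open problem 2 of \cite{GWW} asks whether a positive solution exists in general domains when $\frac{N+4}{N-4}\le p<p_s$. With the above notion of solution the question has content only for $\alpha<2$ and $l>-2$. Otherwise the Newtonian potential of $|x|^{-\alpha}$ or of $|x|^l$ is infinite at $0$, and $u,v$ cannot both be continuous.

For the second order H\'enon problem, Gladiali and Grossi proved existence in every domain for certain weights and $p$ close to the weighted critical exponent \cite{GG1}. Recently they obtained the whole range for a class of axially symmetric domains that includes oblate ellipsoids of revolution \cite{GG2}. We know of no earlier nonexistence result below the weighted critical exponent, for either order, in a domain containing the origin.

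The answer to Open problem 2 is negative. It depends on the set of farthest points
$$\Sigma=\{x\in\partial\Omega:\ |x|=\max\nolimits_{y\in\overline\Omega}|y|\}.$$

\begin{thm}\label{t2}
Assume that $N\ge5$, $4-N<\alpha<2$ and $p>9$. Assume also that $\Sigma$ is a finite disjoint union of closed smooth manifolds of dimension at most $N-5$, and that along $\Sigma$ the Hessian of $|x|$ on $\partial\Omega$ is negative definite in the directions normal to $\Sigma$. Then (Q) has no positive solution for all sufficiently large $l$.
\end{thm}

Note that $\frac{N+4}{N-4}\le9<p<p_s$ when $l$ is large. The assumption on $\Sigma$ holds whenever all farthest points are nondegenerate. This is an open and dense condition on $\Omega$ in the $C^2$ topology. In the opposite direction we have the following.

\begin{thm}\label{t3}
Assume that $N\ge5$, $4-N<\alpha<2$ and $1\le n\le N$. Write $x=(x',x'')\in\R^n\times\R^{N-n}$ and $k=N-n+1$. Assume also that $\Omega$ is invariant under the action of $O(n)$ on $x'$, and that $x'\ne0$ on $\Sigma$. If $p>1$ and $(k-4)p<k+4$, then (Q) has a positive solution for all sufficiently large $l$.
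\end{thm}

For an ellipsoid whose longest semi-axis has multiplicity $n$, the set $\Sigma$ is a nondegenerate sphere of dimension $n-1$. The two theorems therefore give:

\begin{cor}\label{c2}
Let $N\ge5$ and $4-N<\alpha<2$. Let $\Omega$ be an ellipsoid centred at $0$ whose longest semi-axis has multiplicity $n$.

(i) If $p>9$ and $l$ is sufficiently large, then (Q) has a positive solution if and only if $n\ge N-3$.

(ii) If $n=N-4$, $p\neq9$ and $l$ is sufficiently large, then (Q) has a positive solution if and only if $p<9$.
\end{cor}

Thus, in every dimension, the number $N-5$ in Theorem \ref{t2} cannot be increased and the number $9$ cannot be decreased. The key to Theorem \ref{t2} is an interior estimate for the system
\begin{equation}\label{sys}
-\Delta u=a(x)v,\qquad-\Delta v=b(x)u^p,
\end{equation}
which needs no stability or energy assumption.

\begin{prop}\label{p1}
Assume that $N\ge5$ and $p>9$. Let $a,b$ be smooth and positive in $B_{30}$, with $\|\ln a\|_{C^1}+\|\ln b\|_{C^1}\le L$. There is $C=C(N,p,L)$ such that every classical solution $u,v>0$ of \eqref{sys} in $B_{30}$ satisfies
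$$\int_{B_1}u^{p+1}dx\le C\Big(\inf_{B_1}u\Big)^{p+1},\qquad\inf_{B_1}u\le C.$$
\end{prop}

This fails for $p=9$, as the solutions $c\lambda^{1/2}(1+\lambda^2(x_1^2+\dots+x_5^2))^{-1/2}$ of $\Delta^2u=u^9$ show when $\lambda\to\infty$.

Two questions are not settled here.

{\it {\bf Problem A.} How large can $\rho$ be in Theorem \ref{t1} when $p\ge\frac{N+4}{N-4}$?}

{\it {\bf Problem B.} Does (Q) have a positive solution in a generic domain when $\frac{N+4}{N-4}\le p\le9$ and $l$ is large?}

Below, $C$ and $c$ are positive constants independent of the solution, $(f)_B$ is the mean value of $f$ over $B$, and
$$\beta=\frac4{p-1},\qquad c_p=\frac12-\frac1{p+1}.$$
Note that $p>9$ means exactly $c_p>\frac25$.

\section{A reverse H\"older inequality and proof of Proposition \ref{p1}}

The proof studies a defect measure through its stress tensor. This idea goes back to \cite{AS,LinF} and was used for supercritical equations, under an energy bound, in \cite{WW}. We shall need the following theorem of Arroyo-Rabasa, De Philippis, Hirsch and Rindler.

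\begin{lem}\label{l2.0}
Let $S$ be an $N\times N$ matrix valued Radon measure on an open subset of $\R^N$ such that $\dv S$ is a Radon measure. If $dS/d|S|$ has rank at least $k$ at $|S|$-almost every point, then $|S|$ vanishes on all $\mathcal H^k$-null sets.
\end{lem}

This is \cite[Theorem 1.3]{ADHR} applied to the pair $(S,\dv S)$. Indeed, the kernel of a matrix meets every $k$-plane nontrivially only if its rank is less than $k$.

In this section, a solution is a positive solution of \eqref{sys} with $a,b$ bounded as in Proposition \ref{p1}. We set
$$m(x,r)=\inf_{B_r(x)}u,\qquad M(x,r)=r^\beta m(x,r),\qquad\Theta(x,r)=r^{(p+1)\beta}(u^{p+1})_{B_r(x)}.$$
The quantities $M$ and $\Theta$ are invariant under the rescaling
$$(u,v)\mapsto\big(r^\beta u(x+r\,\cdot),\,r^{\beta+2}v(x+r\,\cdot)\big),$$
which preserves the bound $L$ if $r\le1$.

\begin{lem}\label{l2.1}
Let $(u,v)$ be a solution in $B_{4r}(x)$. Put $B=B_r(x)$, $m=m(x,r)$ and $I_k(y)=\int_B|y-y'|^{k-N}u^p(y')dy'$. Then
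\begin{gather}
(u)_B\le2^Nm,\qquad r^4(u^p)_B\le Cr^2\inf_Bv\le Cm,\qquad M(x,r)\le C,\label{2.1}\\
u\ge cI_4\ \mbox{ in }B,\qquad v\le C(r^{-2}m+I_2),\quad u\le C(m+I_4)\ \mbox{ in }B_{3r/4}(x).\label{2.2}
\end{gather}
\end{lem}

{\bf Proof.} Since $u$ is superharmonic, $u(y)\ge(u)_{B_{2r}(y)}\ge2^{-N}(u)_B$ for $y\in B$. The same holds for $v$. The Green function of $B_{2r}(x)$ is at least $c|y-y'|^{2-N}$ on $B\times B$. Hence, in $B$,
$$v\ge cI_2,\qquad u\ge c\int_B|\cdot-y'|^{2-N}v(y')dy'\ge cI_4.$$
This gives the second part of \eqref{2.1}, and the third follows from $m^p\le(u^p)_B$.

Now write $v$ as the Green potential of $bu^p$ in $B$ plus a harmonic function $h$ with $0\le h\le v$. In $B_{7r/8}(x)$ we have $h\le C(v)_B\le Cr^{-2}m$, which is the bound for $v$. The same decomposition of $u$ in $B_{7r/8}(x)$ gives the bound for $u$. \qed

For a solution in $B_{20}$, apply the lemma with $B=B_4$ and average the last inequality of \eqref{2.2} over $B_r(y)$. For $y\in B_2$ and $r\le1$ this yields
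\begin{equation}\label{2.3}
m(y,r)\le CM(0,1)+C\int_{B_4}\frac{u^p(y')\,dy'}{(|y-y'|+r)^{N-4}},\qquad\int_{B_4}u^p\le CM(0,1).
\end{equation}

\begin{lem}\label{l2.2}
There is $C_0$, and for every $K\ge1$ there is $\eta>0$, with the following property. Let $(u,v)$ be a solution in $B_{20}$ with $M_0:=M(0,1)\le\eta$. Assume that $\Theta(y,r)\le KM(y,r)^{3/2}$ whenever $y\in B_1$, $r\le\frac12$ and $M(y,r)\le C_0M_0$. Then $u\le C_0M_0$ in $B_1$.
\end{lem}

{\bf Proof.} Fix $y\in B_1$ and put $r_i=2^{-i}$, $m_i=m(y,r_i)$. By \eqref{2.3} and H\"older's inequality, for $n\ge0$,
$$m_n\le C_1M_0+C\sum_{i=1}^nr_i^4(u^p)_{B_{r_i}(y)}\le C_1M_0+C\sum_{i=1}^nr_i^{-\beta}\Theta(y,r_i)^{\frac p{p+1}}.$$
Let $C_0=2\cdot4^NC_1$ and $s=\frac{3p}{2(p+1)}>1$. Suppose that $m_i\le2C_1M_0$ for all $i<n$. Since $m_n\le4^Nm_{n-1}$ by \eqref{2.1}, we have $m_i\le C_0M_0$ for all $i\le n$. Therefore
$$m_n\le C_1M_0+CK(C_0M_0)^s\sum_{i\ge1}r_i^{\beta(s-1)}\le2C_1M_0$$
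if $\eta$ is small. By induction, $u(y)=\lim m_n\le2C_1M_0$. \qed

\medskip
{\bf Proof of Proposition \ref{p1}}

We claim that there is $\Gamma=\Gamma(N,p,L)$ such that
\begin{equation}\label{2.4}
\Theta(x,r)\le M(x,r)^{3/2}+\Gamma M(x,r)^{p+2}\quad\mbox{for }x\in B_1,\ r\le1.
\end{equation}
This implies the proposition. Indeed, $M\le C$ by \eqref{2.1}, so \eqref{2.4} gives $\Theta\le KM^{3/2}$ with a fixed $K$. If $M(0,1)\le\eta$, we apply Lemma \ref{l2.2}. If not, then $\Theta(0,1)\le C\le C\eta^{-p-1}M(0,1)^{p+1}$.

Suppose that the claim is false. We reach a contradiction in three steps.

{\it Step 1. Choice of balls.} Put $\Psi=(\Theta-M^{3/2})_+/M^{p+2}$. For a fixed solution, $\Psi(x,r)=0$ for all $x\in B_{10}$ once $r$ is small enough. Start from a pair $(x,r)$ as in \eqref{2.4} for which $\Psi$ is large. As long as possible, replace $(x,r)$ by a pair $(y,r')$ with $|y-x|\le4r$, $r'\le r/2$ and $\Psi(y,r')>\Psi(x,r)$. The centres stay in $B_9$, so the process stops. Rescale the last ball to $B_1$.

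We obtain solutions $(u_j,v_j)$ in $B_{20}$, with coefficients $a_j,b_j$, and numbers $\Gamma_j\to\infty$. With $M_j=M_j(0,1)$ and $\Theta_j=\Theta_j(0,1)$, they satisfy
\begin{gather}
\Theta_j=M_j^{3/2}+\Gamma_jM_j^{p+2},\label{2.5}\\
\Theta_j(y,r)\le M_j(y,r)^{3/2}+\Gamma_jM_j(y,r)^{p+2}\quad\mbox{for }|y|\le4,\ r\le\tfrac12.\label{2.6}
\end{gather}
By \eqref{2.1}, $m_j(y,\frac12)\le C(u_j)_{B_5}\le CM_j$ for $|y|\le4$. Covering $B_4$ by balls of radius $\frac12$, we get
\begin{equation}\label{2.7}
\int_{B_4}u_j^{p+1}\le C\Theta_j.
\end{equation}

Suppose that $\Gamma_jM_j^{p+1/2}$ is bounded along a subsequence. Then $M_j\to0$, and by \eqref{2.6} Lemma \ref{l2.2} applies with a fixed $K$. It gives $M_j^{3/2}\le\Theta_j\le(C_0M_j)^{p+1}$, which is absurd. Thus $\Gamma_jM_j^{p+1/2}\to\infty$. Since $M_j\le C$, it follows that
\begin{equation}\label{2.8}
M_j^{3/2}/\Theta_j\to0,\qquad M_j^2/\Theta_j\to0.
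\end{equation}

{\it Step 2. The defect measure.} Let $z_j=u_j/\sqrt{\Theta_j}$. By \eqref{2.1} and \eqref{2.8}, $z_j\to0$ in $L^1(B_4)$. By \eqref{2.2} and \eqref{2.7},
$$\int_{B_3}v_j^2\le CM_j^2+C\int_{B_4}\int_{B_4}\frac{u_j^p(y)u_j^p(y')}{|y-y'|^{N-4}}\,dy\,dy'\le CM_j^2+C\int_{B_4}u_j^{p+1}\le C\Theta_j.$$
Hence $z_j$ is bounded in $H^2(B_2)$ and tends to $0$ in $H^1(B_2)$. Along a subsequence,
$$a_j^{-1}(D^2z_j)^2dx\rightharpoonup A\mu\quad\mbox{in }B_2,$$
where $\mu\ge0$ is a Radon measure and $A(x)$ is a nonnegative symmetric matrix of trace $1$. By Lemma \ref{l5.2} in the Appendix,
$$a_j^{-1}\Delta z_j\,D^2z_j\,dx\rightharpoonup A\mu,\qquad a_j^{-1}(\Delta z_j)^2dx\rightharpoonup\mu.$$
Testing $\Delta(a_j^{-1}\Delta u_j)=b_ju_j^p$ with $\phi u_j/\Theta_j$, where $\phi\in C_c^\infty(B_2)$, we also find $\Theta_j^{-1}b_ju_j^{p+1}dx\rightharpoonup\mu$. In particular $\mu(\overline{B_1})>0$.

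Now apply Lemma \ref{l5.1} with $X\in C_c^\infty(B_2;\R^N)$, divide by $\Theta_j$, and use $v_j=-a_j^{-1}\Delta u_j$. In the limit,
$$\Big|\int DX:(c_pI-2A)\,d\mu\Big|\le C\sup|X|.$$
So the divergence of $S=(c_pI-2A)\mu$ is a measure. If the kernel of $c_pI-2A$ had dimension $5$ or more, the trace of $A$ would be at least $5c_p/2>1$. Hence $c_pI-2A$ has rank at least $N-4\ge1$. In particular $\mu$ and $|S|$ have the same null sets. By Lemma \ref{l2.0}, $\mu$ vanishes on $\mathcal H^{N-4}$-null sets.

{\it Step 3. We show that $\mu=0$.} By \eqref{2.3} we may assume that $M_j^{-1}u_j^pdx$ converges to a finite measure $\lambda$ on $\overline{B_4}$. For $B_r(y)\subset B_2$ with $r\le\frac12$, the same inequality gives
$$\limsup_{j\to\infty}\frac{m_j(y,r)}{M_j}\le U(y,r):=C+C\int\frac{d\lambda(y')}{(|y-y'|+r)^{N-4}}.$$
Divide \eqref{2.6} by $\Theta_j$ and use \eqref{2.5} and \eqref{2.8}. We obtain
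$$\mu(B_r(y))\le Cr^{N+\beta}U(y,r)^{p+2}.$$
For $\mathcal H^{N-4}$-almost every $y$ we have $\sup_{r>0}r^{4-N}\lambda(B_r(y))<\infty$, and then $U(y,r)=O(|\ln r|)$. By Step 2, $r^{-N}\mu(B_r(y))\to0$ for $\mu$-almost every $y$. The differentiation theorem for Radon measures gives $\mu=0$. This contradicts $\mu(\overline{B_1})>0$ and proves \eqref{2.4}. \qed

\section{The Navier problem: Proof of Theorems \ref{t2} and \ref{t3}}

After a dilation we may assume that $\max_{\overline\Omega}|x|=1$. We write $a=|x|^{-\alpha}$, $b=|x|^l$ and $d(x)=\dist(x,\partial\Omega)$. The outer normal is $\nu$, and $\cK$ is the inverse of $-\Delta$ in $\Omega$ with zero boundary values. We use the standard bounds
\begin{equation}\label{3.0}
c\,d(x)d(y)\le G_\Omega(x,y)\le Cd(y)|x-y|^{1-N},\qquad\cK1\le Cd,
\end{equation}
where $G_\Omega$ is the Green function. In this section the constants do not depend on $l$.

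\medskip
{\bf Proof of Theorem \ref{t2}}

Suppose that positive solutions $u=u_l$ exist for a sequence $l\to\infty$. Isolated singularities of bounded harmonic functions are removable, so $v=\cK(bu^p)>0$ and $u=\cK(av)$. Both functions belong to $C^4(\overline\Omega\setminus\{0\})$, and by the symmetry of $\cK$,
$$E:=\int_\Omega av^2=\int_\Omega bu^{p+1}.$$
Let $\Omega'=\{x\in\Omega:|x|>d(0)/2\}$. Elliptic estimates give
\begin{equation}\label{3.1}
\|u\|_{L^1(\Omega)}+\|u\|_{H^2(\Omega')}\le C\sqrt E.
\end{equation}
Apply Lemma \ref{l5.1} to an extension $X$ of $\nu$ that vanishes in $\Omega\setminus\Omega'$. Since $|\nabla b|\le Clb$ in $\Omega'$, we get
\begin{equation}\label{3.2}
\int_{\partial\Omega}u_\nu v_\nu\le ClE.
\end{equation}
Put $\Sigma_s=\{x\in\Omega:\dist(x,\Sigma)<s\}$.

{\it Step 1.} We show that
\begin{equation}\label{3.3}
\int_{\Omega\setminus\Sigma_s}bu^{p+1}=o(E)\quad\mbox{for every fixed }s>0.
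\end{equation}

For $x\in\Omega\setminus\{0\}$ let $r=r(x)=\frac1{60}\min\{d(x),|x|/l\}$ and $B(x)=B_r(x)$. Let $m_u,m_v$ be the infima of $u,v$ over $B(x)$, and let $H(x)=(bu^{p+1})_{B(x)}$. If $\lambda^{p-1}=r^4a(x)b(x)$, then the pair
$$\lambda u(x+r\,\cdot),\qquad\lambda r^2a(x)v(x+r\,\cdot)$$
satisfies the assumptions of Proposition \ref{p1}, with $L$ independent of $x$ and $l$. That proposition and \eqref{2.1} give
\begin{equation}\label{3.4}
H(x)\le Cb(x)m_u^{p+1}\le Cr^{-2}m_um_v,\qquad r^4a(x)b(x)m_u^{p-1}\le C.
\end{equation}
The function $r$ is $\frac1{60}$-Lipschitz. So Fubini's theorem shows that, for measurable $D\subset\Omega\setminus\{0\}$,
\begin{equation}\label{3.5}
\int_Dbu^{p+1}\le C\int_{D^*}H,\qquad D^*:=\bigcup_{y\in D}B(y).
\end{equation}

First let $d(x)<2l^{-2}$, so that $r=d(x)/60$ for large $l$. Let $\bar x$ be the nearest boundary point. Compare $u$ and $v$ with radial harmonic functions in $B_{d(x)}(x)\setminus B(x)$. This gives $-u_\nu(\bar x)\ge cm_u/r$ and $-v_\nu(\bar x)\ge cm_v/r$. Hence $H(x)\le Cu_\nu(\bar x)v_\nu(\bar x)$, and by \eqref{3.5} and \eqref{3.2},
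\begin{equation}\label{3.6}
\int_{\{d<l^{-2}\}}bu^{p+1}\le Cl^{-2}\int_{\partial\Omega}u_\nu v_\nu\le CE/l.
\end{equation}

Next let $I_0=\int_\Omega u$. By \eqref{3.0}, $u\ge cd\int_\Omega avd\ge cI_0d$. At a point $x=(1-1/l)x_0$ with $x_0\in\Sigma$, the numbers $lr$, $ld(x)$, $a(x)$ and $b(x)$ are all comparable to $1$. There \eqref{3.4} gives $cI_0/l\le m_u\le Cl^\beta$. Together with \eqref{3.1}, this yields $I_0^{p+1}\le Cl^{p+3}E$.

If $d(x)\ge l^{-2}/2$, then $r\ge cl^{-2}|x|$ and $m_u\le Cr^{-N}I_0$. So \eqref{3.4} gives
$$H(x)\le Cl^C|x|^{l-N(p+1)}E.$$
Since $\sup_{\Omega\setminus\Sigma_s}|x|<1$, it follows from \eqref{3.5} that the integral of $bu^{p+1}/E$ over $\{d\ge l^{-2}\}\setminus\Sigma_s$ is exponentially small. With \eqref{3.6}, this proves \eqref{3.3}.

{\it Step 2.} We show that
\begin{equation}\label{3.7}
\int_{\Omega\setminus\Sigma_{s_0}}av^2=o(E)\quad\mbox{for every fixed }s_0>0.
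\end{equation}

Take a small $s<s_0/2$ and write $v=v_1+v_2$ with $v_1=\cK(1_{\Sigma_s}bu^p)$. By \eqref{3.3},
$$\int_\Omega av_2^2\le\int_\Omega avv_2=\int_{\Omega\setminus\Sigma_s}bu^{p+1}=o(E).$$
Let $\psi$ be the product of $d$ with a standard cut-off function that equals $1$ on $\Sigma_s$ and $0$ outside $\Sigma_{2s}$. Then $|\Delta\psi|\le C/s$, and $|\Sigma_{2s}|\le Cs^5$. Therefore
$$\int_{\Sigma_s}bu^pd\le\int_\Omega bu^p\psi=-\int_\Omega v\Delta\psi\le Cs^{3/2}\sqrt E.$$
By \eqref{3.0}, $v_1\le C(s_0)s^{3/2}\sqrt E$ outside $\Sigma_{s_0}$. Letting $l\to\infty$ and then $s\to0$, we obtain \eqref{3.7}.

Set $z=u/\sqrt E$. By \eqref{3.7} and the Cauchy--Schwarz inequality, $\Delta z\to0$ in $L^1(\Omega)$, and so $z\to0$ in $L^1(\Omega)$. We now use \eqref{3.1}, the compact Sobolev and trace embeddings, and local $H^2$ estimates. For every $s>0$ they give
\begin{equation}\label{3.8}
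\|z\|_{H^1(\Omega')}+\|z_\nu\|_{L^2(\partial\Omega)}+\|D^2z\|_{L^2(\Omega'\setminus\Sigma_s)}\to0.
\end{equation}

{\it Step 3.} We apply the Rellich--Pohozaev identity to the dilations normal to $\Sigma$.

Consider a component of $\Sigma\subset S^{N-1}$, of dimension $N-k$ with $k\ge5$. Near it write $x=(1-t)\exp_\theta y$. Here $\theta\in\Sigma$, the vector $y\in T_\theta S^{N-1}$ is normal to $\Sigma$, and $\exp$ is the exponential map of $S^{N-1}$. In these coordinates $\Omega=\{t>g(\theta,y)\}$. By assumption, $g$ is a positive definite quadratic form in $y$ up to $O(|y|^3)$. Thus $y\cdot\nabla_yg\ge g\ge0$ for small $y$.

Near this component let $X=\frac\chi k(y\cdot\partial_y+t\partial_t)$, where the cut-off function $0\le\chi\le1$ equals $1$ near $\Sigma$ and is supported close to $\Sigma$. Doing so for each component, we obtain a smooth field with
$$X\cdot x\le0\ \mbox{ in }\Omega,\qquad X\cdot\nu\ge0\ \mbox{ on }\partial\Omega.$$
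On $\Sigma$ we have $X=0$, and $kDX$ is the orthogonal projection onto $(T\Sigma)^\perp$. Hence $\dv X=1$ and $DX\le\frac15I$ on $\Sigma$.

In Lemma \ref{l5.1} the boundary term is now nonnegative, and $X\cdot\nabla b\le0$. Divide by $E$ and use \eqref{3.3}, \eqref{3.7} and \eqref{3.8}. We find
\begin{equation}\label{3.9}
c_p\le2\int_\Omega a^{-1}\Delta z\;DX:D^2z+o(1).
\end{equation}
The matrix $W=a^{-1}(\frac15\chi I-DX)$ is symmetric and nonnegative on $\Sigma$. By Lemma \ref{l5.2} and \eqref{3.8},
$$\int_\Omega\Delta z\;W:D^2z=\int_\Omega W:(D^2z)^2+o(1)\ge-o(1).$$
Since $\int_\Omega a^{-1}(\Delta z)^2=1$, the integral in \eqref{3.9} is at most $\frac15+o(1)$. Thus $c_p\le\frac25$, which contradicts $p>9$. \qed

\medskip
{\bf Proof of Theorem \ref{t3}}

We use the penalization of del Pino and Felmer \cite{DF}. Fix $\delta>0$ so small that $x'\ne0$ on the closure of $\Omega_1=\{x\in\Omega:|x|>1-\delta\}$. Near $\overline{\Omega_1}$, an $O(n)$-invariant function depends only on the $k$ variables $(|x'|,x'')$. It therefore obeys the $k$-dimensional Sobolev embeddings there.

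Let $\mathcal X$ be the space of invariant functions in $L^2(\Omega,a\,dx)$, and let $\cT v=\cK(av)$. Since $\alpha<2$, we have $av\in L^{2N/(N+2)}(\Omega)$ for $v\in\mathcal X$. So $\cT$ is bounded into $H_0^1(\Omega)$, and into $H^2$ away from the origin. As $(k-4)p<k+4$, it is compact into both $L^2(\Omega)$ and $L^{p+1}(\Omega_1)$.

The operator $\cS f=\cK(a\cK f)$ has a positive symmetric kernel. Its norm on each $L^q(\Omega)$, $1\le q\le\infty$, is therefore at most $\|\cS1\|_\infty<\infty$. Fix $\eta>0$ with $\eta\|\cS1\|_\infty\le\frac12$ and $\eta\|\cT\|^2_{\mathcal X\to L^2}\le c_p$. Define
$$f(x,s)=\begin{cases}b(x)s_+^p,&x\in\Omega_1,\\ \min\{b(x)s_+^p,\eta s_+\},&x\notin\Omega_1,\end{cases}\qquad J(v)=\frac12\|v\|_{\mathcal X}^2-\int_\Omega\int_0^{\cT v}f(x,s)\,ds\,dx.$$
Then
$$J(v)\ge\tfrac14\|v\|_{\mathcal X}^2-C\|v\|_{\mathcal X}^{p+1},\qquad J(v)-\tfrac1{p+1}J'(v)v\ge\tfrac{c_p}2\|v\|_{\mathcal X}^2.$$
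By the compactness of $\cT$, the functional $J$ satisfies the Palais--Smale condition. Moreover $\cT1\ge cd$ and $\int_{\Omega_1}bd^{p+1}\ge cl^{-N-p-1}$. So, for constant functions $t>0$,
$$J(t)\le Ct^2-cl^{-N-p-1}t^{p+1}.$$
The mountain pass theorem gives a critical point $v\ne0$ with $\|v\|_{\mathcal X}\le l^C$.

Put $u=\cT v$. Since $\cK f(\cdot,u)$ is invariant, $v=\cK f(\cdot,u)$. Thus $u,v>0$ and $u\le\eta\cS u+\cS(1_{\Omega_1}u^p)$. Iterating this inequality, we get $\|u\|_{L^{q'}}\le2\|\cS(1_{\Omega_1}u^p)\|_{L^{q'}}$ for every $q'\in[1,\infty]$. If $u\in L^q(\Omega_1)$ with $p+1\le q<\infty$, then $\cS(1_{\Omega_1}u^p)$ is in $W^{4,q/p}$ near $\overline{\Omega_1}$ and is bounded elsewhere. Therefore
$$\|u\|_{L^{q'}(\Omega)}\le C\|u\|^p_{L^q(\Omega_1)}\quad\mbox{whenever}\quad\frac pq-\frac1{q'}<\frac4k.$$
Our assumption on $p$ reads $\frac{p-1}{p+1}<\frac4k$. So, starting from $q=p+1$, each application lowers $1/q$ by a fixed amount. After finitely many steps we obtain $\|u\|_\infty\le l^C$.

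Outside $\Omega_1$ we now have $bu^{p-1}\le(1-\delta)^ll^C<\eta$ for large $l$. Hence $f(x,u)=bu^p$ in all of $\Omega$. By elliptic regularity and $\alpha<2$, both $u$ and $v$ are continuous on $\overline\Omega$, and $u$ is a positive solution of (Q). \qed

\section{Universal estimates and Liouville type results: Proof of Theorem \ref{t1}}

We compare a solution with its reflections in spheres centred at $0$, as in \cite{RZ,GWW,DQ}, and we do so in integral form, as in \cite{CLO}. Two further ingredients are needed. One is the monotonicity of a Green function for all $\alpha$. The other is a version of the comparison that works in a ball with unknown boundary values.

Put
$$\sigma=\frac{N'-4}2,\qquad\gamma=\frac{\alpha-2}2,\qquad p_*=4+\tau-(p-1)\sigma=\sigma(p_s-p)>0.$$
By \eqref{1.1} we can fix $\kappa$ with $0<\kappa<\frac{N-2}2-|\gamma|$. For $w(t,\omega)=e^{\sigma t}u(e^t\omega)$, equation (P) becomes
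\begin{equation}\label{4.1}
\cL w:=\big[(\partial_t+\gamma)^2-\Lambda^2\big]\big[(\partial_t-\gamma)^2-\Lambda^2\big]w=e^{p_*t}w^p,
\end{equation}
where $\Lambda^2=\frac{(N-2)^2}4-\Delta_{S^{N-1}}$. Define
$$G(t,\omega,\theta)=\frac1{(N-2)|S^{N-1}|}\int_{|t|}^\infty\frac{\sinh\gamma s}{2\gamma}\,(2\cosh s-2\omega\cdot\theta)^{-\frac{N-2}2}ds,$$
where $\gamma^{-1}\sinh\gamma s$ means $s$ if $\gamma=0$. Let
$$\cG f(t,\omega)=\int_{\R}\int_{S^{N-1}}G(t-s,\omega,\theta)f(s,\theta)\,d\theta\,ds,\qquad g(t)=\int_{S^{N-1}}G(t,\omega,\theta)\,d\theta.$$

\begin{lem}\label{l4.1}
(i) $G$ is positive and decreasing in $|t|$. For bounded $t$ it is comparable to $(|t|+|\omega-\theta|)^{4-N}$.

(ii) For $|t|\ge1$ we have $|G_t|\le CG$, and $G$ and all its derivatives are $O(e^{-\kappa|t|})$. Moreover $|g|+|g'|\le Ce^{-\kappa|t|}$ on $\R$.

(iii) If $\phi\in C^4(\R\times S^{N-1})$ and both $\phi$ and $\cL\phi$ are bounded, then $\phi=\cG\cL\phi$.
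\end{lem}

{\bf Proof.} Let $\Lambda_j=j+\frac{N-2}2$. By the expansion of the Newtonian kernel in spherical harmonics, $G(t,\cdot,\cdot)$ acts on harmonics of degree $j$ as multiplication by
$$g_j(t)=\int_{|t|}^\infty\frac{\sinh\gamma s}{2\gamma}\,\frac{e^{-\Lambda_js}}{2\Lambda_j}\,ds.$$
On these harmonics $\cL$ acts as $\cL_j=(\partial_t^2-(\Lambda_j-\gamma)^2)(\partial_t^2-(\Lambda_j+\gamma)^2)$. The function $g_j$ is even and decays exponentially. It satisfies $\cL_jg_j=0$ for $t>0$, with $g_j'(0+)=0$ and $g_j'''(0+)=\frac12$. Hence $\cL_jg_j$ is the Dirac mass at $0$. Since $\cL_j$ annihilates no nonzero bounded function, (iii) follows. The bounds on $g=g_0$ are also clear.

The other statements are read off from the definition of $G$, using $2\cosh s-2\omega\cdot\theta=4\sinh^2(s/2)+|\omega-\theta|^2$. For $|G_t|\le CG$, note that the integrand changes by a bounded factor on $[|t|,|t|+1]$. \qed

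\medskip
{\bf Proof of Theorem \ref{t1}}

By scaling we may take $R=e^5$. Then $w\ge0$ solves \eqref{4.1} for $t<5$. In both cases of the theorem, $w\to0$ uniformly as $t\to-\infty$. By interior estimates, $w_t\to0$ as well. Put $F=e^{p_*t}w^p$. We often omit the angular variables.

{\it Step 1. Integral bounds.} Let $\varphi\in C_c^\infty(-6,5)$ be nonnegative and equal to $1$ on $[-5,4]$. Testing \eqref{4.1} with $\varphi(t)^{4p/(p-1)}$ and using H\"older's inequality, we get
\begin{equation}\label{4.2}
\int_{\{-5<t<4\}}w^p\le C.
\end{equation}
Let $\zeta(t)\ge0$ be smooth, with $\zeta=1$ for $t\le2$ and $\zeta=0$ for $t\ge3$. Lemma \ref{l4.1}, applied to $\zeta w$, gives
\begin{equation}\label{4.3}
w=\cG(\zeta F)+h,\qquad|h|+|h_t|\le Ce^{\kappa t}\quad\mbox{for }t\le1.
\end{equation}
Here $h=\cG([\cL,\zeta]w)$, and the commutator is supported in $\{2\le t\le3\}$. The bound on $h$ follows by moving all derivatives onto $G$ and using \eqref{4.2}.

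Let $D_r\subset\{-5<t<0\}$ be a geodesic ball of radius $r\le1$. By \eqref{4.3} and Lemma \ref{l4.1}(i), $w\ge cr^4(w^p)_{D_r}-C$ in $D_r$. Averaging and using Jensen's inequality, we obtain
\begin{equation}\label{4.4}
(w)_{D_r}\le Cr^{-\beta}.
\end{equation}

{\it Step 2. Almost monotonicity.} Let $\epsilon=\min\{\frac{p_*}{2p},\frac\kappa2\}$. We claim that
\begin{equation}\label{4.5}
w(t,\omega)+1\le e^{\epsilon(t'-t)}\big(w(t',\omega)+1\big)\quad\mbox{if }t\le t'\le0\mbox{ and }t+t'\le2T
\end{equation}
holds for some $T=T_0\le-2$ that depends only on $N,\alpha,l,p$.

Suppose first that \eqref{4.5} holds for a given $T\le-2$. Fix $t<t'\le0$ with $t+t'=2T$, and put $d=t'-t$. The kernel $K(s)=G(t-s)-G(t'-s)$ is nonnegative for $s\le T$, and $K(2T-s)=-K(s)$. Discarding the region $s>0$, we deduce from \eqref{4.3} that
$$w(t)-w(t')\le Cde^{\epsilon t'}+J_1+J_2,$$
where
$$J_1=\int_{\{2T<s<T\}}K(s)\big[F(s)-F(2T-s)\big],\qquad J_2=\int_{\{s<2T\}}K(s)F(s).$$

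In $J_1$ put $s'=2T-s\in(T,0)$ and $\lambda=e^{\epsilon(s'-s)}$. By \eqref{4.5},
$$w(s)\le\lambda w(s')+\lambda-1\le\lambda^2\max\{w(s'),1\}.$$
Since $2\epsilon p\le p_*$, this gives $F(s)\le F(s')+e^{\epsilon s'}$. Hence, by Lemma \ref{l4.1}(ii),
$$J_1\le\int_{\R}|g(t'-s')-g(t-s')|e^{\epsilon s'}ds'\le Cde^{\epsilon t'}.$$

In $J_2$ we have $K(s)\le Cd\,G(t-s)$. This is obvious if $d\ge1$. If $d<1$, then $t-s>-t'\ge1$, and it follows from $|G_t|\le CG$. Put $\tilde s=s-2T<0$. Applying \eqref{4.5} to the pair $(s,\tilde s)$, we find
$$F(s)\le e^{p_*s-2\epsilon pT}(w(\tilde s)+1)^p\le Ce^{p_*T}(F(\tilde s)+1).$$
Also $t-s=|t'|+|\tilde s|$, so that $G(t-s)\le G(t'-\tilde s)$. By \eqref{4.3},
$$J_2\le Cde^{p_*T}\big(\cG(\zeta F)(t')+1\big)\le Cde^{p_*T}(w(t')+1).$$

Now $t'=T+d/2$ and $\epsilon de^{\epsilon d/2}\le e^{\epsilon d}-1$. We have therefore shown that \eqref{4.5} implies
\begin{equation}\label{4.6}
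q(t,t',\omega):=\frac{w(t,\omega)-w(t',\omega)}{(e^{\epsilon(t'-t)}-1)(w(t',\omega)+1)}\le C_1e^{\epsilon T}\quad\mbox{when }t+t'=2T.
\end{equation}
Choose $T_0\le-2$ with $C_1e^{\epsilon T_0}\le\frac12$.

The function $q$ extends continuously to $\{t\le t'\le0\}\times S^{N-1}$. It tends to $0$ uniformly as $t\to-\infty$: use $w_t\to0$ if $t'\le t/2$, and the boundedness of $w$ otherwise. So the set $\{q\ge1\}$ is compact. Suppose that it meets $\{t+t'\le2T_0\}$, and let $2T$ be the minimum of $t+t'$ on it. By continuity, $q\le1$ for $t+t'\le2T$, which is \eqref{4.5}. Then \eqref{4.6} gives $q\le\frac12$ for $t+t'=2T$, a contradiction. This proves the claim.

{\it Step 3. Proof of (i).} Let $\delta=\frac{p_*}{p-1}-\epsilon>0$. For $S\ge2|T_0|$ the function
$$Y(t,\omega)=e^{-\frac{p_*S}{p-1}}w(t-S,\omega)$$
solves \eqref{4.1}. By Step 2, $Y\le e^{-\delta S}(w+1)$ for $t\le0$. So the balls in \eqref{4.4} satisfy
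\begin{equation}\label{4.7}
(Y)_{D_r}\le Ce^{-\delta S}r^{-\beta}.
\end{equation}

Let $\xi$ be a maximum point of $(1-|t+2|)^\beta Y$ on $[-3,-1]\times S^{N-1}$, and suppose that the maximum exceeds $2^\beta$. Define $r$ by $Y(\xi)=r^{-\beta}$. Then $r$ is less than half the distance from $\xi$ to the boundary of this strip. Consequently $Y\le2^\beta r^{-\beta}$ and $|\cL Y|\le Cr^{-\beta-4}$ in $D_r(\xi)$. Interior estimates give $|\nabla Y|\le Cr^{-\beta-1}$ in $D_{r/2}(\xi)$, and hence $(Y)_{D_r(\xi)}\ge cr^{-\beta}$. This contradicts \eqref{4.7} once $S$ exceeds a universal constant.

Thus $Y(-2,\cdot)\le2^\beta$ for all such $S$. In other words, there is a universal $T_1\le2T_0$ such that $V:=e^{p_*t}w^{p-1}\le C$ for $t\le T_1$. Let $\overline w(t)$ be the mean of $w(t,\cdot)$. Interior estimates for the linear equation $\cL w=Vw$ yield
\begin{equation}\label{4.8}
w(t,\omega)\le C\int_{t-1}^{t+1}\overline w(s)\,ds\quad\mbox{for }t\le T_1-1.
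\end{equation}
Integrating \eqref{4.5} over $(t',\omega)\in(-1,0)\times S^{N-1}$ and using \eqref{4.2}, we get $\overline w(t)\le Ce^{-\epsilon t}$ for $t\le2T_0$. By \eqref{4.8}, with $t=\ln|x|$,
$$|x|^{\frac{4+\tau}{p-1}}u(x)=e^{\frac{p_*t}{p-1}}w\le Ce^{\delta t}\quad\mbox{for }t\le T_1-1.$$
This is (i).

{\it Step 4. Proof of (ii).} Let $T\le T_1-1$. Since $u$ is bounded near $0$, the number $Z=\sup_{t\le T}e^{-\sigma t}\overline w(t)$ is finite. Fix $0<\delta'\le(p-1)\delta$ with $\sigma+\delta'\ne\frac{N-\alpha}2$. By (i), $V\le Ce^{\delta't}$. So for $t\le T$,
$$\cL_0\overline w=(\partial_t^2-\sigma^2)\Big(\partial_t^2-\frac{(N-\alpha)^2}4\Big)\overline w=\overline{Vw},\qquad0\le\overline{Vw}\le CZe^{(\sigma+\delta')t}.$$
Invert the four first order factors of $\cL_0$ in turn. Integrate from $-\infty$ for the roots smaller than $\sigma+\delta'$, and from $T$ for a larger root. This produces $\psi$ with $\cL_0\psi=\overline{Vw}$ and $|\psi|\le CZe^{(\sigma+\delta')t}$ for $t\le T$, where $C$ is independent of $T$.

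The difference $\overline w-\psi$ is annihilated by $\cL_0$ and is $O(e^{\sigma t})$. Hence $e^{-\sigma t}(\overline w-\psi)$ is a linear combination of $1$ and $e^{(2-\alpha)t}$ if $\alpha<2$, and is constant if $\alpha\ge2$. In either case its sup norm on $(-\infty,T]$ is at most $C$ times its sup norm on $[T-1,T]$. Therefore
$$Z\le CZe^{\delta'T}+C\sup_{[T-1,T]}e^{-\sigma t}\overline w\le CZe^{\delta'T}+Ce^{-(\sigma+\epsilon)T}.$$
For a sufficiently negative universal $T$ we conclude that $Z\le C$. By \eqref{4.8}, $u=e^{-\sigma t}w\le C$ for $t\le T-1$. Scaling back gives (ii). \qed

\section{Appendix}

We record the two integrations by parts used above. Let $D$ be a bounded smooth domain with outer normal $\nu$. The first is a Rellich--Pohozaev identity of the type introduced in \cite{Mi}.

\begin{lem}\label{l5.1}
Let $X$ be a smooth vector field on $\overline D$. Assume that, in a neighbourhood of $\supp X$ in $\overline D$, the functions $u,v\ge0$ are of class $C^2$, solve \eqref{sys} with $C^1$ coefficients, and vanish on $\partial D$. Then
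\begin{align*}
\int_{\partial D}u_\nu v_\nu\,X\cdot\nu=\int_D\Big[&\frac{u^{p+1}}{p+1}(b\dv X+X\cdot\nabla b)-\frac{v^2}2(a\dv X-X\cdot\nabla a)\\
&-2v\,DX:D^2u-v\,\Delta X\cdot\nabla u\Big].
\end{align*}
\end{lem}

{\bf Proof.} Let $P=DX+DX^T-(\dv X)I$. The field
$$(X\cdot\nabla u)\nabla v+(X\cdot\nabla v)\nabla u-(\nabla u\cdot\nabla v)X$$
has normal component $u_\nu v_\nu X\cdot\nu$ on $\partial D$. Its divergence is
$$-bX\cdot\nabla\frac{u^{p+1}}{p+1}-aX\cdot\nabla\frac{v^2}2+P\nabla u\cdot\nabla v.$$
Integrate each of these three terms by parts, using
$$\dv(P\nabla u)=2DX:D^2u+av\dv X+\Delta X\cdot\nabla u$$
for the last one. No further boundary terms appear, since $u=v=0$ on $\partial D$. \qed

\begin{lem}\label{l5.2}
Let $W$ be a $C^1$ matrix field on $\overline D$. Assume that, in a neighbourhood of $\supp W$ in $\overline D$, the function $z$ is of class $C^3$ and vanishes on $\partial D$. Then
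$$\Big|\int_DW:\big(\Delta z\,D^2z-(D^2z)^2\big)\Big|\le C(D)\|W\|_{C^1}\Big(\int_{\supp W}|\nabla z||D^2z|+\int_{\partial D\cap\supp W}z_\nu^2\Big).$$
\end{lem}

{\bf Proof.} With summation over repeated indices,
$$z_{ik}\Delta z-z_{in}z_{kn}=\partial_n(z_nz_{ik})-\partial_k(z_nz_{in}).$$
Multiply by $W_{ik}$ and integrate by parts. The interior terms have the required bound. On $\partial D$ we have $\nabla z=z_\nu\nu$, so the boundary integrand is
$$W_{ik}z_\nu\nabla^T_k(z_\nu\nu_i)=\tfrac12W_{ik}\nu_i\nabla_k^T(z_\nu^2)+z_\nu^2W_{ik}\nabla_k^T\nu_i,$$
where $\nabla^T$ is the tangential gradient. One more integration by parts, on $\partial D$, finishes the proof. \qed

\end{document}
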